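# Optimal Oracle Use in the Kučera-Gács Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Every infinite binary sequence $S$ can be computed from a Martin-Löf random oracle. We determine how much of the oracle must be read. A single machine recovers the first $n$ bits of each $S$ from the first $\mathrm K(S\upharpoonright n)+\log \mathrm K(S\upharpoonright n)+O(1)$ bits of a suitable random sequence, where $\mathrm K$ is prefix-free Kolmogorov complexity. The bound is optimal: no computable, nondecreasing, unbounded function of $\mathrm K(S\upharpoonright n)$ can be subtracted from it. An overhead of $(1-o(1))\log \mathrm K(S\upharpoonright n)$ is necessary even when the oracle need not be random, which answers a question of Barmpalias and Lewis-Pye.

## 1 Introduction

Kučera [12] and Gács [11] proved that any infinite binary sequence can be computed from a Martin-Löf random oracle. If the oracle is regarded as a compressed form of the sequence, it is natural to ask how much of it is needed to recover $n$ bits. Doty [8] gave a first-order answer. One machine computes each $S$ from a random $R$ in such a way that the number of bits read, divided by $n$, has the constructive dimension and strong dimension of $S$ as its lower and upper limits. By Mayordomo's characterization [13], these are also the lower and upper limits of $\mathrm K(S\upharpoonright n)/n$. Terms of order $o(n)$ are left undetermined.

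The best previous bound is due to Barmpalias and Lewis-Pye [2], who showed that the first
$$\min_{i\ge n}\big(\mathrm K(S\upharpoonright i)+\log i\big)$$
bits of a random oracle suffice. They left open whether $\log i$ can be replaced by a constant. Shen [15] restates the question for arbitrary oracles. He also presents an argument of Raskin refuting a stronger variant, in which the minimum ranges over all extensions of $S\upharpoonright n$.

Bounds depending on $n$ alone are understood: for computable nondecreasing $g$, the bound $n+g(n)$ works for all sequences exactly when $\sum_n2^{-g(n)}$ converges [1, 3]. See [5] for the history. Recent work treats $rK$-reducibility to random sequences [4] and resource-bounded versions of the theorem [14].

Our first main result, Theorem 3.3, lowers the bound to
$$\min_{i\ge n}\big(\mathrm K(S\upharpoonright i)+\log \mathrm K(S\upharpoonright i)\big)+O(1).$$
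The overhead now depends on the information content of the prefix and not on its length. Our second main result, Theorem 4.1, shows that this overhead is optimal for random oracles. For arbitrary oracles it shows that at most about $\log\log\mathrm K$ further bits can be saved, so the question of [2, 15] has a negative answer. It also shows that, for random oracles and as a function of length, the overhead $\log n$ of [2] can be reduced by at most $O(\log\log n)$.

Several ideas are borrowed. The upper bound uses the layered Kraft-Chaitin allocation of [2], in the form given in [15], together with a splitting rule like that of B-trees. The lower bounds use allocation games in the tradition of Gács [10] and Day [6]. The fact that a bound on oracle use forces space to be spent in indivisible units underlies [3]. Our greedy descent resembles the adversaries for online list labeling [7], and a long path with many possible branch points is the device in Raskin's argument.

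Section 2 fixes notation. Section 3 proves the upper bound and Section 4 the lower bounds. Section 5 combines them and states what remains open.

## 2 Preliminaries

Background on algorithmic randomness can be found in [9].

### 2.1 Notation

Logarithms have base 2. We write $\mathbf C$ for the set of infinite binary sequences, $\lambda$ for the empty string, $S\upharpoonright n$ for the first $n$ bits of $S$, and $x\sqsubseteq y$ if $x$ is a prefix of $y$. The *cylinder* $[p]$ consists of the sequences extending the string $p$, and $\mu$ is the uniform measure on $\mathbf C$. An *order* is a nondecreasing unbounded function $\mathbb N\to\mathbb N$. "Random" means Martin-Löf random.

### 2.2 Kolmogorov Complexity and Randomness

$\mathrm K(x)$ is the length of a shortest program for $x$ on a fixed universal prefix-free machine. It satisfies $\mathrm K(x)\le2|x|+O(1)$ and tends to infinity with $|x|$. We use the following standard facts [9].

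**Fact 2.1.** *If pairs $(x,w)$, with $w$ a positive computable real, are enumerated computably and the sum of the numbers $w$ is finite, then $\mathrm K(x)\le\log(1/w)+O(1)$ for all these pairs.*

**Fact 2.2.** *Some c.e. open set $V$ with $\mu(V)\le1/4$ contains every non-random sequence. If the sets $U_t$ are uniformly c.e. open and $\mu(U_t)\le2^{-t}$, then a random sequence belongs to only finitely many of them.*

### 2.3 Reductions

For an oracle Turing machine (OTM) $M$, we write $S\le_{\mathrm T}R$ *via* $M$ if $M^R(n)=S\upharpoonright n$ for all $n$. The *use*, $\mathrm{use}(M^R,n)$, is the least $m$ such that this computation queries only the first $m$ bits of $R$. We do not assume that it is monotone in $n$. This is the measure studied in [2]. The number of queries, which is counted in [8], is at most the use.

## 3 Decompression from a Random Sequence

A *request tree* is a computably enumerated rooted tree, with parents appearing before their children, in which each node $v$ has a label $x_v\in\{0,1\}^*$ and a length $\ell_v\in\mathbb N$. The root has label $\lambda$ and length 0. If $v$ is a child of $u$, then $x_u\sqsubseteq x_v$ and $\ell_u<\ell_v$. The *weight* of the tree is $\sum 2^{-\ell_v}$, taken over the nodes other than the root. The *ancestors* of $v$ include $v$ and exclude the root.

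The first lemma is a version of the allocation lemma of [2, 15]. We prove it in the form we need, with $V$ as in Fact 2.2.

**Lemma 3.1.** *For every request tree of weight at most $1/4$ there is an OTM $M$ with the following property. For each non-root node $v$ there is $R\notin V$ such that, for every ancestor $u$ of $v$ and every $n\le|x_u|$, we have $M^R(n)=x_u\upharpoonright n$ and $\mathrm{use}(M^R,n)\le\ell_u$.*

*Proof.* Each node keeps a list of strings. Initially the root's list is $\{\lambda\}$ and the others are empty. For $\ell>\ell_v$, the procedure $\mathrm{Get}(v,\ell)$ works as follows.

1. Suppose that $v$'s list has no string of length at most $\ell$. If $v$ is the root, fail. Otherwise call $\mathrm{Get}(u,\ell_v)$ for the parent $u$, declare that $v$ *owns* the returned string, and put it on $v$'s list.
2. Remove from the list the longest $p$ with $|p|\le\ell$, and let $i=\ell-|p|$. Declare $p,p0,\dots,p0^{i-1}$ *split*, add $p1,p01,\dots,p0^{i-1}1$ to the list, and return $p0^i$.

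Between calls, the strings on a list have distinct lengths, and for non-root $v$ these lengths exceed $\ell_v$.

When a non-root node $v$ appears, it obtains a *witness* from $\mathrm{Get}(v,\ell_v+1)$. Whenever the cylinder of its witness is found to lie inside $V$, it discards the witness and obtains another.

The listed strings and the current and discarded witnesses partition $\mathbf C$ into cylinders. At a failure, the root's list would have measure below $1/4$, the other lists at most $1/4$ in total, the current witnesses at most $1/8$, and the discarded ones at most $1/4$. These sum to less than 1, so no call fails. Each node discards only finitely many witnesses. By compactness, the cylinder of its last witness contains some $R\notin V$.

On input $n$, the machine $M^R$ considers $p=R\upharpoonright0,R\upharpoonright1,\dots$ in turn. It runs the construction until $p$ is split. If $p$ is owned by a node whose label has length at least $n$, it outputs the first $n$ bits of that label. Otherwise it reads the next oracle bit. Every proper prefix of a witness of $v$ is split, and the owned prefixes are exactly one string of length $\ell_u$ for each ancestor $u$ of $v$. The lemma follows. □

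The difficulty in building a request tree is that a short description of $y$ may appear after many extensions of $y$ have been served. Their requests must then be repeated below a new request for $y$. The next lemma adds auxiliary descriptions in advance, so that a description of length $j$ causes repetitions of weight only $O(2^{-j})$. Put
$$\ell(k)=k+\lceil\log k\rceil+7 .$$

**Lemma 3.2.** *There is a request tree of weight at most $1/4$ in which every string $x$ is the label of a node $v$ with the following property: for each $y\sqsubseteq x$, some ancestor $u$ of $v$ has $y\sqsubseteq x_u$ and $\ell_u\le\ell(\mathrm K(y))$.*

*Proof.* A *mark* is a pair $(x,k)$ with $k\ge1$. It lies on the string $x$, has *level* $k$, and has *weight* $2^{-k}/(4k)$. We insert marks one at a time, never repeating one.

Delete from the binary tree all strings carrying a mark of level at most $j$. The remaining connected components are the *$j$-components*. The *load* of a component is the total weight of the marks on its strings. A $j$-component is *overloaded* if its load exceeds $2^{-j}$.

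Whenever a program of length $k$ halts with output $x$, insert the *original* mark $(x,k)$. Then, while some component is overloaded, take an overloaded $j$-component with $j$ least. Choose a longest string $z$ in it whose extensions within the component, including $z$, carry more than half of its load. Insert the *auxiliary* mark $(z,j)$. This cuts the component into at most three pieces, each with at most half of the load.

The load of a $j$-component grows only when a mark of level above $j$ is inserted, and at such a time no $j$-component is overloaded. Hence
$$\text{every $j$-component always has load at most }2^{1-j}.\tag{3.1}$$

To count auxiliary marks, let $t=2^{-j-1}$, and let $\Psi_j$ be the sum of $\max(0,\text{load}-t)$ over all $j$-components. Inserting a mark of level above $j$ raises $\Psi_j$ by at most its weight. Other insertions do not raise $\Psi_j$.

An auxiliary mark of level $j$ lowers $\Psi_j$ by at least $t$. Indeed, it cuts a component of load $W>2t$. If at most one piece has load above $t$, the pieces contribute at most $W/2-t$. Otherwise they contribute at most $W-2t$.

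Consequently the number of auxiliary marks of level $j$, multiplied by $2^{-j}$, is at most twice the total weight of the marks of level above $j$. Let $Q$ be the sum of $2^{-k}$ over the marks $(x,k)$ inserted so far. Summing over $j$ and using Kraft's inequality for the original marks gives
$$Q\le1+2\sum_{(x,k)}k\cdot\frac{2^{-k}}{4k}=1+\frac Q2 .$$
Thus $Q\le2$. The level of an auxiliary mark is below that of some original mark already present, so each loop of auxiliary insertions ends.

The *predecessor* of a mark $(x,k)$ is the mark $(y,i)$ with $y\sqsubseteq x$ and $i<k$ for which $y$ is longest and, subject to this, $i$ is least, if such a mark exists. The *chain* of a mark consists of its iterated predecessors followed by the mark itself. Chains have the following property.

(∗) Let $e=(x,k)$ and $(y,i)$ be marks with $y\sqsubseteq x$, and let $j\ge i$. Following predecessors from $e$, we reach a first mark $(y',i')$ with $i'\le j$, and $y\sqsubseteq y'$. If this mark is not $e$ and $y'=y$, then $i'\le i$.

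To see this, note that $(y,i)$ is eligible to be the predecessor as long as the current mark has level above $j$ and lies on an extension of $y$.

The non-root nodes of our request tree are all chains that ever occur. The parent of a chain is obtained by removing its last mark. A chain ending in $(x,k)$ has label $x$ and length $\ell(k)$.

Suppose that inserting $f=(z,j)$ changes the chain of an older mark $e=(x,k)$. The new chain contains $f$, which is the first mark of level at most $j$ reached from $e$. By (∗), no other mark of level at most $j$ lies on the path from $z$ to $x$. So $x$ was in the $j$-component of $z$ before the insertion.

By (3.1), the last marks of the new chains, including $f$ itself, have total weight at most $3\cdot2^{-j}$. Since $2^{-\ell(k)}\le2^{-5}\cdot2^{-k}/(4k)$, the request tree has weight at most $3Q/32<1/4$.

Finally, given $x$, wait until the marks $(y,\mathrm K(y))$ are present for all $y\sqsubseteq x$. Let $v$ be the chain of $(x,\mathrm K(x))$ at that time, and apply (∗) with $i=j=\mathrm K(y)$. □

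We can now prove the main result of this section.

**Theorem 3.3.** *There is an OTM $M$ such that every $S\in\mathbf C$ has a random $R$ with $S\le_{\mathrm T}R$ via $M$ and, for all $n$,*
$$\mathrm{use}(M^R,n)\le\min_{i\ge n}\big(\mathrm K(S\upharpoonright i)+\lceil\log\mathrm K(S\upharpoonright i)\rceil\big)+7 .$$

*Proof.* Apply Lemma 3.1 to the tree of Lemma 3.2, and call the right-hand side $f(n)$. Let $\mathcal A_N$ be the set of $R\notin V$ such that, for all $n\le N$, the machine $M^R$ outputs $S\upharpoonright n$ with use at most $f(n)$. These sets are closed and decrease with $N$.

Choose a prefix $x$ of $S$ long enough that the minima defining $f(0),\dots,f(N)$ are attained at prefixes of $x$. The two lemmas, applied to $x$, show that $\mathcal A_N\ne\emptyset$. By compactness some $R$ lies in every $\mathcal A_N$. It is random because it is outside $V$. □

## 4 Lower Bounds on Oracle Use

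The main result of this section shows that Theorem 3.3 cannot be improved.

**Theorem 4.1.** *For every computable order $\varphi$ there is $S\le_{\mathrm T}\emptyset'$ such that the following hold whenever $S\le_{\mathrm T}R$ via $M$. Here $k_n=\mathrm K(S\upharpoonright n)$.*

1. *If $R$ is random, then $\mathrm{use}(M^R,n)>k_n+\log k_n-\varphi(k_n)$ for infinitely many $n$.*
2. *For arbitrary $R$, $\mathrm{use}(M^R,n)>k_n+\log k_n-\log\log k_n-\varphi(k_n)$ for infinitely many $n$.*
3. *If $R$ is random, then $\mathrm{use}(M^R,n)>k_n+\log n-5\log\log n$ for infinitely many $n$.*

*Proof idea:* A computation of $x$ with small use commits a large cylinder of oracles to $x$. By giving $x$ a short description, we make all small cylinders for $x$ useless, and the extensions of $x$ must be served again elsewhere. A procedure called a *merge* makes this happen about $d/\log d$ times to strings of complexity about $d$. This yields part 2.

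Against random oracles we can also remove cylinders by putting them into a test. A procedure called a *pump* uses this to enlarge the space needed each time a set of strings is served. A chain of $O(\log\log d)$ pumps recovers the missing factor $\log d$. One game saves only a small fraction of the space from the test, so we play further games inside the test until its measure is small.

### 4.1 Blocks

Fix an OTM $M$, integers $\kappa$ and $N$, and a set $G\subseteq\mathbf C$ that is the union of a c.e. family of cylinders $[p]$ with $|p|=\kappa$. Strings of length $N$ are *leaves*. A *code* for a leaf $y$ is an oracle $R\in G$ such that $M^R(n)=y\upharpoonright n$ for all $n\le N$. For such a code define
$$J_n(R)=\Big[R\upharpoonright\max\big\{\kappa,\ \min_{n\le i\le N}\mathrm{use}(M^R,i)\big\}\Big].$$
Then $G\supseteq J_0(R)\supseteq\dots\supseteq J_N(R)$.

**Lemma 4.2.** *Let $R,R'$ be codes for $y,y'$, and let $n\le n'\le N$. If $J_n(R)$ meets $J_{n'}(R')$, then $J_n(R)=J_n(R')$ and $y\upharpoonright n=y'\upharpoonright n$.*

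*Proof.* The cylinders $J_n(R)$ and $J_n(R')$ meet, so we may assume that $R'\in J_n(R)$. Let $i\ge n$ attain the minimum for $R$. On input $i$, the two oracles give the same computation. Thus $y\upharpoonright i=y'\upharpoonright i$ and $J_n(R')\supseteq J_n(R)$. Now $R\in J_n(R')$, and the same argument gives the reverse inclusion. □

A *game* is a computable procedure that accepts codes, imposes thresholds on strings, and burns blocks. The *blocks of $x$* are the cylinders $J_{|x|}(R)$, for accepted codes $R$ of leaves extending $x$. By Lemma 4.2, blocks of incomparable strings are disjoint, and so are distinct blocks of one string.

A block of $x$ is *condemned* if it has been burnt or if its measure is below a threshold on $x$. A point of $\mathbf C$ is *dead* if it lies in a condemned block, and *live* otherwise. The operations are as follows.

- **Impose** a threshold $s>0$ on $x$. Points that thereby become dead are *invalidated*.
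- **Burn** all present blocks of $x$. Points that thereby become dead are *burnt*.
- **Request** a leaf $y$. Search for a code $R$ of $y$ such that $J_N(R)$ contains no dead point, and $\mu(J_{|x|}(R))\ge s$ for every threshold $s$ on every $x\sqsubseteq y$. Accept the first one found.

The search is effective, since its conditions are witnessed by a finite prefix of $R$. If it never ends, the game is *stuck at $y$*. No point is both burnt and invalidated.

Let $\mathrm{area}(x)$ be the measure of the union of the blocks of $x$, and let $\mathrm{live}(x)$ be the measure of its live part. Operations on strings incomparable with $x$ affect neither the blocks of $x$ nor the status of their points.

**Lemma 4.3.** *Suppose that a game is stuck at $y$ and that all its thresholds are at most $2^{-\kappa}$. Then every code $R$ for $y$ is burnt, or satisfies $\mathrm{use}(M^R,|x|)>\log(1/s)$ for some threshold $s$ on some $x\sqsubseteq y$.*

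*Proof.* If $\mu(J_{|x|}(R))<s$ for such a threshold, the second alternative holds because $s\le2^{-\kappa}$. Otherwise $J_N(R)$ must meet a condemned block. By Lemma 4.2, any block that meets $J_N(R)$ is $J_{|x|}(R)$ for the string $x\sqsubseteq y$ to which it belongs. So $R$ is dead, and it lies in no block that is below a threshold. Hence $R$ is burnt. □

### 4.2 A Greedy Descent

The next lemma is purely combinatorial. It says that if space is supplied mostly in large units, then marking a few well-chosen leaves of a tree forces the supply of a great deal of space.

Consider the tree $\{0,1\}^{\le h}$, and put $\nu(v)=2^{-|v|}$. Each node has a number $a(v)\ge0$. Some leaves are *marked*, initially none. Let $m(v)$ be the sum of $\nu(z)$ over the marked leaves $z\sqsupseteq v$, and let
$$I(v)=a(v)-m(v)/2 .$$
We require at all times that $a(v)\ge a(v0)+a(v1)$ for $|v|<h$, and that $a(z)\ge\nu(z)$ for marked $z$.

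A *move* starts at the root, repeatedly passes to a child with the least value of $I$, and marks the leaf it reaches. The numbers $a(v)$ on this path may then increase, and the others are unchanged.

**Lemma 4.4.** *Let $0<\gamma\le1$. A move begun with $I(\lambda)<1/2$ marks a new leaf. Suppose that $I(\lambda)<1/2$ before and after each of finitely many moves. Let $Z$ be the sum, over these moves and all $v$ with $|v|<h$, of those increases of $a(v)$ that are smaller than $\gamma\nu(v)$. Then*
$$m(\lambda)\le\frac{4Z}{h}+\frac{20}{\gamma h}.$$

*Proof.* Since $a\ge m$, we have $I\ge a/2\ge0$. In particular $a(\lambda)<1$. For an internal node $v$, put $u(v)=a(v)-a(v0)-a(v1)$ and $\delta(v)=|I(v0)-I(v1)|$. Then
$$I(v)=2\min_{i}I(vi)+u(v)+\delta(v)=2\max_iI(vi)+u(v)-\delta(v).\tag{4.1}$$
At the start of a move ending at $z$, the first equality gives
$$\frac{I(z)}{\nu(z)}+\sum_{v\sqsubseteq z,\ v\ne z}\frac{u(v)+\delta(v)}{\nu(v)}=I(\lambda)<\frac12 .$$
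A marked leaf has $I(z)\ge\nu(z)/2$, so $z$ is new. Call the move *tight* at a node $v$ of its path if $u(v)+\delta(v)<\nu(v)/h$ at its start. Each move is tight at more than $h/2$ nodes.

Fix $v$. The quantity $\max_iI(vi)$ never decreases, because a move changes only a child with the least value. By (4.1), between the starts of two moves tight at $v$, the value $I(v)$ falls by less than $2\nu(v)/h$. Over such an interval,
$$\Delta m(v)\le2\Delta a(v)+4\nu(v)/h .$$

Divide the moves through $v$ into epochs, ending an epoch after each increase of $a(v)$ by at least $\gamma\nu(v)$. There are at most $a(v)/(\gamma\nu(v))+1$ epochs. Give each move the mass $2^{-h}$. The moves of one epoch that are tight at $v$ have total mass at most $2Z'+4\nu(v)/h+2^{-h}$, where $Z'$ is the sum of the small increases of $a(v)$ in that epoch.

For each $j$, we have $\sum_{|v|=j}(a(v)/\gamma+\nu(v))\le2/\gamma$. Summing over all epochs and all internal nodes therefore gives
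$$\frac h2\,m(\lambda)\le2Z+\frac2\gamma\sum_{j<h}\Big(\frac4h+2^{j-h}\Big)\le2Z+\frac{10}\gamma.\qquad\square$$

### 4.3 Pumps

Fix a rational $0<\theta\le10^{-4}$, integers $L\ge0$ and $h_1,\dots,h_L\ge1/\theta$, and a number $\tau_0$ that is a power of 2. Define
$$\tau_k=\tfrac54\,2^{h_k}\tau_{k-1},\qquad C_k=1000(1+10^4\theta)^k .$$
A *$k$-node* is a string of length $N-(h_1+\dots+h_k)$. We define a procedure $\mathrm{Pump}_k(x)$ for $k$-nodes $x$, whose aim is to achieve $\mathrm{live}(x)\ge\tau_k$. It is called only after the threshold $\tau_0$ has been imposed on all leaves extending $x$.

$\mathrm{Pump}_0(y)$ simply requests $y$. For $k\ge1$, write
$$h=h_k,\qquad T=2^h\tau_{k-1},\qquad\gamma=\frac1{\theta h}.$$
For $|v|<h$, a block of $xv$ is *small* if its measure is less than $s_v=\gamma2^{-|v|}T$. For $|v|\le h$, a block of $xv$ is *good* if it lies in small blocks of at most $\theta h$ of the strings $xv'$ with $v'\sqsubseteq v$ and $|v'|<h$. Otherwise it is *bad*.

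$\mathrm{Pump}_k(x)$ runs in rounds. A round has four steps.

1. Call $\mathrm{Pump}_{k-1}(xz)$ for every $z\in\{0,1\}^h$. For each $z$, choose a clopen set $F_z$ of measure $\tau_{k-1}$ consisting of live points in blocks of $xz$. Let $\Omega$ be the union of the sets $F_z$ and the set of points now dead. Unmark every $z$ and set $\beta(z)=0$. For the rest of the round, let
$$a(v)=\frac1T\Big(\mu\big(\textstyle\bigcup\{\text{good blocks of }xv\}\setminus\Omega\big)+\sum_{z\sqsupseteq v}\beta(z)\Big).$$
2. While $I(\lambda)<1/2$ and $\sum_z\beta(z)<\theta T$, make a move as follows. Find $z$ by the descent of Section 4.2. If $\mathrm{live}(xz)<2\tau_{k-1}$, burn the blocks of $xz$ and call $\mathrm{Pump}_{k-1}(xz)$. In either case mark $z$, and let $\beta(z)$ be the measure of the live points outside $\Omega$ in bad blocks of $xz$.
3. While there is $j<h$ such that the live points in small blocks of the strings $xv$ with $|v|=j$ have measure at least $\theta^2T/2$, impose $s_v$ on $xv$ for all $v\in\{0,1\}^j$.
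4. If $\mathrm{live}(x)\ge\tau_k$, return. Otherwise begin another round.

The thresholds imposed in step 3 are *layer-$k$ thresholds*. Each iteration of that step imposes thresholds with sum $T/(\theta h_k)$ and invalidates measure at least $\theta^2T/2$. Thus
$$h_k\cdot(\text{sum of the layer-$k$ thresholds})\le2\theta^{-3}\cdot(\text{measure they invalidate}).\tag{4.2}$$

**Lemma 4.5.** *A call of $\mathrm{Pump}_k(x)$ either returns with $\mathrm{live}(x)\ge\tau_k$ or gets stuck in a request. At every moment of the call, if it has so far invalidated measure $\iota$, then it has burnt measure at most $400\theta\tau_k+C_k\iota$.*

*Proof.* The case $k=0$ is immediate. Assume the lemma for $k-1$, and consider one round of $\mathrm{Pump}_k(x)$.

We first check the requirements of Section 4.2. A good block of $xv0$ or $xv1$ lies in a good block of $xv$, so $a(v)\ge a(v0)+a(v1)$. A move only increases $a$, and only along its path. Just after $z$ is marked, the blocks of $xz$ contain live points outside $\Omega$ of measure at least $\tau_{k-1}$, whether or not they were burnt. Hence $a(z)\ge\nu(z)$.

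Next, a block $J$ of $xv$, $|v|\le h$, that first appears in step 2 is disjoint from $\Omega$. By Lemma 4.2, an older block meeting $J$ must belong to a proper prefix of $xv$ and must contain $J$. Such a block is not a block of any $xz$. It was also not condemned before step 2, since $J$ contains a leaf block that was live when accepted. As $\Omega$ is covered by older blocks of these two kinds, the claim follows.

Thus an increase of $a(v)$ smaller than $\gamma\nu(v)$ comes only from good small blocks and from $\beta$. Apply Lemma 4.4 to all moves of step 2 except the last one begun. After these moves, $a(\lambda)<1$ and $\sum\beta(z)<\theta T$. Each point lies in at most $\theta h$ good small blocks, and these lie in good blocks of $x$. Therefore
$$Z\le\theta h\,a(\lambda)+\theta h\le2\theta h .$$
Including the last move, the fraction of strings $z$ treated in step 2 is at most
$$8\theta+20\theta+2^{-h}\le29\theta .$$

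Let $\iota_1$ be the measure invalidated inside the recursive calls of this round, and let $\iota_2$ be the measure invalidated in its step 3. Step 2 directly burns at most $58\theta T$. By the induction hypothesis, the whole round burns at most
$$400\theta(1+29\theta)T+58\theta T+C_{k-1}\iota_1\le500\theta T+C_{k-1}\iota_1.\tag{4.3}$$

Suppose that the round is completed without returning. We show that
$$\iota_2\ge\theta T/2\quad\text{or}\quad(C_{k-1}+1)\iota_1\ge T/10.\tag{4.4}$$
The points counted by $\beta$ are still live when step 2 ends, and each lies in more than $\theta h$ small blocks. After step 3, the live points with this property have measure less than $h(\theta^2T/2)/(\theta h)=\theta T/2$. So if $\sum\beta(z)\ge\theta T$, the first alternative holds.

Assume now that $\iota_2<\theta T/2$. Then $\sum\beta(z)<\theta T$, and step 2 ended with $a(\lambda)\ge I(\lambda)\ge1/2$. The good blocks of $x$ have measure more than $(1/2-\theta)T$ outside $\Omega$. Together with the sets $F_z$, this gives a set of measure more than $(3/2-\theta)T$, inside blocks of $x$, that was entirely live at the end of step 1.

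Since $\mathrm{live}(x)<5T/4$ at the end of the round, measure more than $(1/4-\theta)T$ died in steps 2 and 3. On the other hand, the measure that died in these steps is at most
$$58\theta T+400\theta\cdot29\theta T+(C_{k-1}+1)\iota_1+\theta T/2 .$$
As $\theta\le10^{-4}$, the second alternative of (4.4) follows.

By (4.4), the term $500\theta T$ in (4.3) is at most $1000\iota_2$ or at most $10^4\theta C_{k-1}\iota_1$. So a completed round that does not return burns at most $C_k(\iota_1+\iota_2)$. For the one remaining round, use (4.3) and $500\theta T=400\theta\tau_k$. This proves the bound on the burnt measure.

Finally, (4.4) shows that each completed round that does not return invalidates a fixed positive measure. So there are only finitely many rounds. □

### 4.4 Merges

Fix integers $q\ge2$ and $D\ge0$. Put $P_j=q^j\tau_L$ and $E=2^{q+1}-2$. For $1\le j\le D$, let $\sigma_j$ be the least power of 2 that is at least $jP_{j-1}$.

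We define $\mathrm{Merge}_j(u)$ for strings $u$ that are $j(E+1)$ bits shorter than an $L$-node. It is called only when no operation has yet involved an extension of $u$.

$\mathrm{Merge}_0(u)$ imposes $\tau_0$ on all leaves extending $u$ and calls $\mathrm{Pump}_L(u)$. For $j\ge1$, $\mathrm{Merge}_j(u)$ sets $lo=0$ and $hi=E$, and does the following $q$ times.

1. Call $\mathrm{Merge}_{j-1}(u0^{hi}10^{E-hi})$, and let $c=(lo+hi)/2$.
2. If some code $R$ accepted during this call has $\mu(J_{|u|+c}(R))\ge\sigma_j$, declare the call *wide* and set $hi=c-1$. Otherwise declare it *narrow*, and set $lo=c$ and $hi=hi-1$.

Each repetition changes $hi-lo$ from $2^{i+1}-2$ to $2^i-2$ for some $i$, so in the end $lo=hi$. The procedure then imposes $\sigma_j$ on $x=u0^{lo}$. Finally, it calls $\mathrm{Pump}_L$ again on each of the $q^j$ $L$-nodes used in its recursive calls.

**Lemma 4.6.** *If $\mathrm{Merge}_j(u)$ returns, then $\mathrm{area}(u)\ge(j+1)P_j/2$.*

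*Proof.* For $j=0$, use Lemma 4.5. Let $j\ge1$. Since $hi$ strictly decreases, the $q$ recursive calls have incomparable arguments, and all these arguments extend $x$. Suppose that $w$ of the calls are wide.

The final value of $lo$ is at least the value $c$ of each narrow call. Hence every code accepted in a narrow call has a block of $x$ of measure below $\sigma_j$. Let $A$ be the union of these blocks. By induction,
$$\mu(A)\ge(q-w)jP_{j-1}/2 ,$$
and $A$ is dead once $\sigma_j$ is imposed.

For each wide call, choose a code $R$ as in step 2, and take the cylinder of measure $\sigma_j$ containing $R$. This cylinder lies in a block of $u0^c$. The arguments of the later calls are incomparable with $u0^c$, so the cylinder contains none of their codes. The $w$ cylinders are therefore distinct, and so disjoint. Since $x\sqsubseteq u0^c$, they lie in blocks of $x$ of measure at least $\sigma_j$, and so they are disjoint from $A$.

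The final pumps leave live measure at least $P_j$ in the blocks of $u$, and this too is disjoint from $A$. Consequently
$$\mathrm{area}(u)\ge\mu(A)+\max(w\sigma_j,P_j)\ge\frac{(q-w)jP_{j-1}+wjP_{j-1}+P_j}2=\frac{(j+1)P_j}2.\qquad\square$$

### 4.5 Generations

A *generation* is a family of games, one for each string in a c.e. set of at most $r$ *roots* of a common length $N_0$. The games share $M$, $G$, $\kappa$ and the parameters above, together with a further integer $H$.

Put $\Lambda=(D+1)P_D/2$, and choose the power of two $\tau_0$ so that
$$2^{-H-2}<\Lambda\le2^{-H-1}.$$
Let $N=N_0+H+2+D(E+1)+\sum_kh_k$. The game at the root $u$ calls $\mathrm{Merge}_D(uv)$ for all $v\in\{0,1\}^{H+2}$ in turn. By Lemma 4.2, blocks of extensions of different roots are disjoint. Let $U$ be the set of points burnt in any of the games.

**Lemma 4.7.** *Suppose that $\mu(G)\le g$, $r2^{-H}\le g$, $\kappa\le H$, and $q\ge2D^2(5/4)^L$. Then the following hold.*

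1. *Every game gets stuck, and every threshold is at most $2^{-H}$.*
2. *$U\subseteq G$ is a c.e. union of cylinders of length $\log(1/\tau_0)$, and*
$$\mu(U)\le g':=g\Big(1-\frac1{2+2C_L}\Big).$$
3. *The sum of $h_ks$, over all $k$ and all layer-$k$ thresholds $s$, is at most $2\theta^{-3}\mu(G\setminus U)$.*
4. *The remaining thresholds have sum at most $8g(4/5)^L/(D+1)$.*

*Proof.* Each call of $\mathrm{Merge}_D$ that returns accounts for its own area $\Lambda$ inside $G$. Since $2^{H+2}\Lambda>1$, every game gets stuck. Over all games, at most $g/\Lambda+r\le2g/\Lambda$ such calls are begun.

Leaf and layer thresholds are at most $\tau_L\le2\Lambda$, and $\sigma_j\le2DP_D/q\le2\Lambda$. This proves part 1.

Every block has measure at least $\tau_0$, which gives the stated form of $U$. Let $\iota$ be the total invalidated measure, so that $\iota\le\mu(G\setminus U)\le g-\mu(U)$. One call of $\mathrm{Merge}_D$ makes at most $(D+1)q^D$ calls of $\mathrm{Pump}_L$. Lemma 4.5 gives
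$$\mu(U)\le\frac{2g}\Lambda\cdot400\theta(D+1)P_D+C_L\iota\le\frac g2+C_L\big(g-\mu(U)\big).$$
This proves part 2. Part 3 follows from (4.2).

In one call of $\mathrm{Merge}_D$, the leaf thresholds sum to at most $(4/5)^LP_D$. The thresholds $\sigma_j$ sum to at most
$$\sum_{j=1}^Dq^{D-j}\sigma_j\le2D^2P_D/q\le(4/5)^LP_D .$$
Multiplying by $2g/\Lambda$ proves part 4. □

### 4.6 The Hard Sequence

*Proof of Theorem 4.1.* The construction has stages $t=1,2,\dots$. Each stage is computably assigned an OTM $M$ and a *type* 1, 2 or 3, so that each such pair occurs infinitely often.

A stage consists of finitely many generations for $M$. The roots of a generation are the leaves that receive the threshold $\tau_0$ in the preceding generation. The very first generation has the single root $\lambda$.

The first generation of a stage has $G=\mathbf C$, $\kappa=0$ and $g=1$. Each later one takes $G$, $\kappa$ and $g$ to be the $U$, $\log(1/\tau_0)$ and $g'$ of its predecessor. A stage of type 1 or 3 ends as soon as $g'\le2^{-t}$, and $U_t$ is then its last burnt set. A stage of type 2 has one generation and burns nothing, and we put $U_t=\emptyset$.

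Within a stage we have $g>2^{-t}$, and the sets $G\setminus U$ of different generations are disjoint. Hence
$$\sum\mu(G\setminus U)\le1\quad\text{and}\quad\sum(g-g')\le1,\tag{4.5}$$
where the sums run over the generations of the stage.

In every generation $H=2^b$ for an integer $b$. Call $b$ *large* if it exceeds a suitable absolute constant and
$$H\ge N_0+\kappa+t,\qquad\log b\ge2t,\qquad\varphi(H/2)\ge2t .$$
A large $b$ can be found computably. Since there are at most $2^{N_0}$ roots, it satisfies the requirements $r2^{-H}\le g$ and $\kappa\le H$ of Lemma 4.7.

For a threshold $s$, write $\ell=\log(1/s)$. We assign $s$ a factor $F$, depending on the type, and show that
$$\sum sF=O(1)\tag{4.6}$$
over the thresholds of a stage. Throughout, the implied constants are absolute.

**Type 1.** Let $F=\ell$. Take
$$\theta=10^{-7},\quad L=\lceil7\log b\rceil,\quad h_k=\lceil H(9/8)^{L-k}\rceil,\quad D=\lfloor H/b\rfloor,\quad q=H^3 .$$
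The first generation uses a large $b$, and each subsequent one replaces $b$ by $b+L+7$. The conditions $h_k\ge1/\theta$ and $q\ge2D^2(5/4)^L$ hold once $b$ exceeds an absolute constant.

Since $q^D\le2^{3H}$, we have $\tau_L\ge2^{-5H}$. Also $h_k+\dots+h_L\le10h_k$. It follows that
$$\log(1/\tau_{k-1})\le5H+2(h_k+\dots+h_L)\le25h_k.\tag{4.7}$$
In particular, the next value of $\kappa$ is $\kappa'=\log(1/\tau_0)\le25H(9/8)^L$.

The next value of $H$ is $128\cdot2^LH\ge4\kappa'$. By part 4 of Lemma 4.7, the next generation has at most $8/\tau_0=2^{\kappa'+3}$ roots. Since $\kappa'\ge H\ge t$, the hypotheses of Lemma 4.7 continue to hold.

The stage ends. Indeed, $b$ grows by $O(\log b)$ per generation, so for a fixed stage its $i$th value is at most a constant multiple of $i^2$. Also $C_L=1000(1.001)^L=O(\sqrt b)$. Thus the series $\sum1/(2+2C_L)$ diverges, and $g$ falls below $2^{-t}$.

A layer-$k$ threshold is at least $\tau_{k-1}/h_k$, so it has $\ell\le26h_k$ by (4.7). By part 3 of Lemma 4.7, the layer thresholds of a generation contribute $O(\mu(G\setminus U))$ to (4.6).

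The other thresholds are at least $\tau_0$. By part 4, they contribute at most
$$25H(9/8)^L\cdot\frac{8g(4/5)^L}{D+1}\le200\,gb\,(9/10)^L\le\frac{200\,g}{(1.001)^L}=O(g-g').$$
Here we used $b\,(0.9009)^L\le1$, which follows from $L\ge7\log b$. Now (4.5) gives (4.6).

**Type 2.** Let $F=\ell/\log\ell$. Take a large $b$, with $L=0$, $D=\lfloor H/b\rfloor$, $q=H^3$ and $\theta=10^{-7}$. No block is burnt. Every threshold has $H\le\ell\le5H$, so $F\le5H/b$. The thresholds sum to at most $8/(D+1)\le8b/H$. This proves (4.6).

**Type 3.** Let $F=N/(\log N)^4$. In every generation take a large $b$, with
$$L=4b,\quad h_k=H,\quad\theta=10^{-4}/L,\quad D=0,\quad q=2 .$$
Then $C_L<3000$, so $g$ decreases geometrically and the stage ends. We have $H\le N\le(4b+3)H$, and so $F=O(\theta^3H)$. Also $(4/5)^L\le1/H$. By Lemma 4.7, a generation contributes $O(\mu(G\setminus U))+O(g)$ to (4.6). These contributions have a bounded sum.

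We now apply Fact 2.1, giving a threshold $s$ of stage $t$ the weight $2^{-t}sF$. By (4.6), there is a constant $c$ such that every threshold of stage $t$ on a string $x$ satisfies
$$\mathrm K(x)\le\ell-\log F+t+c.\tag{4.8}$$

Define $S$ by starting at $\lambda$ and passing, in each generation, to the leaf at which the game at the current root is stuck. That leaf is a root of the next generation. The halting problem can find it, so $S\le_{\mathrm T}\emptyset'$.

Suppose that $S\le_{\mathrm T}R$ via $M$. Consider a stage $t\ge c$ for $M$ with $R\notin U_t$. This includes every such stage of type 2. If $R$ is random, it includes all but finitely many of the others, by Fact 2.2.

In the first generation of this stage whose burnt set omits $R$, we have $R\in G$. So $R$ is a code for the stuck leaf along $S$. Lemma 4.3 gives a threshold on some $x=S\upharpoonright n$ such that
$$\mathrm{use}(M^R,n)>\ell\ge H.\tag{4.9}$$
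The lengths $n$ obtained in this way tend to infinity with $t$, and so do the numbers $k_n$. We take $t$ to be sufficiently large.

For type 1 let $f(k)=\log k$, and for type 2 let $f(k)=\log k-\log\log k$. In both cases $\log F=f(\ell)\ge2t$, so (4.8) gives $k_n\le\ell$. If $k_n\le\ell/2$, then $k_n+f(k_n)\le\ell$. Otherwise $\varphi(k_n)\ge\varphi(H/2)\ge2t$, and (4.8) gives
$$k_n+f(k_n)-\varphi(k_n)\le k_n+f(\ell)-t-c\le\ell .$$
With (4.9), this proves parts 1 and 2.

For type 3 we have $n\le N$ and $\log\log N\ge\log b\ge t+c$. Hence (4.8) gives
$$\ell\ge k_n+\log N-5\log\log N\ge k_n+\log n-5\log\log n .$$
With (4.9), this proves part 3. □

## 5 Characterization of the Overhead

Dividing the bound of Theorem 3.3 by $n$ recovers the optimal decompression ratios of [8]. Since $\log\mathrm K(S\upharpoonright i)\le\log i+O(1)$, the theorem also contains the bound of [2], up to an additive constant. Together with Theorem 4.1, it identifies the coefficient of the logarithmic term in three settings.

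**Corollary 5.1.** *For a real number $c$, the following are equivalent.*

1. *Every $S$ is computable from a random oracle with use at most $\mathrm K(S\upharpoonright n)+c\log\mathrm K(S\upharpoonright n)+O(1)$.*
2. *Every $S$ is computable from some oracle with use at most $\mathrm K(S\upharpoonright n)+c\log\mathrm K(S\upharpoonright n)+O(1)$.*
3. *Every $S$ is computable from a random oracle with use at most $\mathrm K(S\upharpoonright n)+c\log n+O(1)$.*
4. *$c\ge1$.*

*Proof.* If $c\ge1$, Theorem 3.3 gives the first three statements. If $c<1$, Theorem 4.1 with $\varphi(k)=\lfloor\log\log(k+4)\rfloor$ refutes them. □

For random oracles, Theorem 3.3 and part 1 of Theorem 4.1 match up to an arbitrarily slow computable order. Two finer questions are not settled here. For arbitrary oracles, our upper and lower bounds differ by about $\log\log\mathrm K(S\upharpoonright n)$, so we do not know whether requiring randomness costs an unbounded number of extra bits. When the overhead is measured as a function of $n$, we do not know whether the term $5\log\log n$ in part 3 can be replaced by an arbitrary computable order.
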